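\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand\C{{\mathbb C}}
\newcommand\Pro{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\dbar{\overline\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\keywords{Extension of holomorphic sections, Ohsawa--Takegoshi theorem, singular subvarieties, Lipschitz normal embeddings}
\subjclass{Primary 32D15; Secondary 32L10, 32S05, 14G40}

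\begin{document}

\title{On the extension of holomorphic sections from singular subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of growth of the best constant for extending sections of the $k$-th power of a positive line bundle from a reduced subvariety of pure dimension, with arbitrary singularities, to the ambient projective manifold. For the uniform norm it is $k^{\theta/2}$, where $\theta$ is a rational number depending only on the singularities. The same number measures the loss in the $L^2$ estimate. We characterize the subvarieties for which there is no loss; among hypersurfaces, they are the Lipschitz normally embedded ones. We also compute $\theta$ for curves on a surface. An appendix gives a Lipschitz normally embedded space curve with $\theta>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$, and let $L$ be a line bundle on $X$ with a smooth Hermitian metric whose curvature $\omega$ is a K\"ahler form. Let $Y\subset X$ be a reduced closed subvariety of pure dimension $d$, with $0<d<n$. For $k$ large, every $s\in H^0(Y,L^k)$ is the restriction of some $\tilde s\in H^0(X,L^k)$. For $p=2$ and $p=\infty$, denote by $\Lambda_k^{(p)}$ the smallest constant such that $\tilde s$ can always be chosen with
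\[
\|\tilde s\|_{L^p(X)}\leq \Lambda^{(p)}_k\,\|s\|_{L^p(Y)}.
\]
The integrals are taken with respect to the volume forms that $\omega$ induces on $X$ and on $Y$.

The problem of estimating these constants comes from Arakelov geometry, where one needs to compare the uniform norm on $H^0(Y,L^k)$ with the quotient norm. Following Zhang \cite{Zhang}, Bost \cite{Bost} and Randriambololona \cite{Ran} proved that $\Lambda_k^{(\infty)}=O(e^{\varepsilon k})$ for every $\varepsilon>0$, with no assumption on the singularities.

Much more is known when $Y$ is smooth. The theorem of Ohsawa and Takegoshi \cite{OT,Man} then gives polynomial bounds, and Finski \cite{Fin} obtained sharp asymptotics: $\Lambda_k^{(\infty)}$ tends to $1$, and $\Lambda_k^{(2)}$ has order $k^{-(n-d)/2}$. Versions of the Ohsawa--Takegoshi theorem exist for singular $Y$ (see \cite{Dem16}), but they measure $s$ against a density that blows up along the singular locus, and so they do not give the order of $\Lambda_k^{(p)}$. In the related setting of Bargmann--Fock spaces, Pingali and Varolin \cite{PV} proved extension without loss from certain singular hypersurfaces, under a uniform flatness hypothesis. As far as we know, two questions have remained open: what is the order of growth of $\Lambda_k^{(p)}$ when $Y$ is singular, and for which singularities is it the same as in the smooth case? This paper answers both.
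$$\diamond$$

The answer involves a local invariant. Write $B(x,\rho)$ for the ball of $X$ with center $x$ and radius $\rho$. Given $a\geq0$, consider the following property.
\begin{itemize}
\item[$(\mathrm E_a)$] There exist $C,\varepsilon>0$ such that, for every $x\in Y$, every small $\rho>0$, and every holomorphic function $f$ on $B(x,\rho)$, some holomorphic function $F$ on $B(x,\varepsilon\rho)$ agrees with $f$ on $Y\cap B(x,\varepsilon\rho)$ and satisfies
\[
\sup|F|\leq C\rho^{-a}\sup\nolimits_{Y\cap B(x,\rho)}|f|.
\]
\end{itemize}
We define the \emph{extension exponent} $\theta=\theta(Y)$ as the infimum of the numbers $a$ for which $(\mathrm E_a)$ holds. Two local embeddings of $Y$ in manifolds are related by holomorphic maps between the ambient spaces that induce the identity of $Y$. Hence $(\mathrm E_a)$ can be tested in any local embeddings, and $\theta$ depends only on the analytic types of the germs of $Y$.

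Our main result is the following. We write $a_k\asymp b_k$ if $a_k/b_k$ stays between two positive constants for all large $k$.

\begin{theorem}\label{thm:main}
Let $X$, $L$, and $Y$ be as above. Then:
\begin{enumerate}
\item\label{main:local} the extension exponent $\theta$ is a rational number, and $(\mathrm E_\theta)$ holds;
\item\label{main:sup} $\Lambda_k^{(\infty)}\asymp k^{\theta/2}$;
\item\label{main:L2} $\Lambda_k^{(2)}\asymp k^{\theta/2}\,k^{-(n-d)/2}$.
\end{enumerate}
\end{theorem}

In particular, the order of $\Lambda_k^{(\infty)}$ depends neither on the ambient manifold nor on the line bundle. An expression for $\theta$ in terms of finitely many divisorial valuations is given in \eqref{eq:theta}.

Our second result describes the subvarieties with $\theta=0$. Fix an embedding $X\subset\Pro^N$ such that no component of $Y$ lies in a coordinate hyperplane. If $\C^N$ is one of the standard affine charts and $(x,\rho)\in\C^N\times\C^*$, set
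\[
Y_{x,\rho}=\rho^{-1}\big((Y\cap\C^N)-x\big).
\]
A \emph{limit scheme} of $Y$ is the affine part of a limit, in the Hilbert scheme of $\Pro^N$, of the closures of a sequence $Y_{x_j,\rho_j}$ with $x_j$ bounded and $\rho_j\to0$. The tangent cones of $Y$ are the limit schemes given by constant sequences $x_j\in Y$.

Denote by $d_{\out}$ the distance of $X$, and by $d_{\inn}$ the distance on $Y$ defined by the lengths of paths in $Y$. One says that $Y$ is \emph{Lipschitz normally embedded} (LNE) if $d_{\inn}\leq Cd_{\out}$ for all pairs of sufficiently close points of $Y$.

\begin{theorem}\label{thm:main2}
With the same hypotheses, the following statements hold.
\begin{enumerate}
\item\label{main2:reduced} The sequence $\Lambda_k^{(\infty)}$ is bounded, that is $\theta=0$, if and only if every limit scheme of $Y$ is reduced.
\item\label{main2:holder} We have $d_{\inn}\leq C\,d_{\out}^{1/(1+\theta)}$ for all pairs of sufficiently close points of $Y$.
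\item\label{main2:LNE} If $Y$ is a hypersurface of $X$, then $\theta=0$ if and only if $Y$ is LNE.
\item\label{main2:curves} Let $X$ be a surface. At a singular point of the curve $Y$, of multiplicity $m$, let $v_1(u),\dots,v_m(u)$ be the Puiseux roots of $Y$ in generic local coordinates $(u,v)$. Then $\theta$ is the maximum, over all singular points and all $i$, of
\[
\sum\nolimits_{j\neq i}\big(\ord_u(v_i-v_j)-1\big).
\]
\end{enumerate}
\end{theorem}

For instance, $\Lambda_k^{(\infty)}\asymp k^{1/4}$ for a cuspidal plane cubic. For a surface in $\Pro^3$ with rational double points, $\Lambda_k^{(\infty)}$ is bounded exactly when all of them are of type $A$, since a rational surface singularity is LNE if and only if it is minimal \cite{NPP}. Part \ref{main2:LNE} fails in higher codimension (see Appendix~\ref{app}).

\medskip

Sections of $L^k$ vary at the scale $k^{-1/2}$, so the proof of Theorem~\ref{thm:main} requires estimates that are uniform over all the varieties $Y_{x,\rho}$. We obtain them by placing these varieties in flat families over compact bases. Part \ref{main:local} is proved in Section~\ref{sec:local} by means of the reduced fiber theorem. The local extensions are then glued by the method of cohomology with bounds of Ehrenpreis and H\"ormander \cite[\S7.6]{Hor}. In its usual form this method loses an uncontrolled power of the scale. To avoid any loss, we equip a resolution of $\cO_Y$ with metrics adapted to the scale (Section~\ref{sec:resolution}). For a hypersurface this is close to averaging its equation over balls, as is done in \cite{OSV,PV}.

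Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{A lemma on flat families}\label{sec:flat}

All our uniform estimates come from the following consequence of Douady's theory of privileged neighborhoods. Its content is essentially in \cite[\S\S7--8]{Dou}; we derive the form that we need.

\begin{lemma}\label{lem:division}
Let $S$ be a complex space and let $M$ be a holomorphic $r_0\times r_1$ matrix defined near a point $(0,s_0)$ of $\C^m\times S$. Assume that the cokernel of $M$ is flat over $S$ at this point. Then for every small neighborhood $W$ of $0$ there exist a neighborhood $W'$ of $0$, a neighborhood $U$ of $s_0$, and $C>0$ with the following property. If $s\in U$ and $f$ is a section over $W$ of the image sheaf of $M(\cdot,s)$, then $f=M(\cdot,s)g$ on $W'$, with $g$ holomorphic and $\sup_{W'}|g|\leq C\sup_W|f|$.
\end{lemma}

\begin{proof}
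Complete $M_1=M$ to a free resolution $M_1,M_2,\dots$ of its cokernel at $(0,s_0)$, where $M_i$ has size $r_{i-1}\times r_i$. By flatness, all syzygy modules are flat over $S$ and the resolution stays exact on $\C^m\times\{s_0\}$. The high syzygy modules are free on this slice, hence free, so we may take the resolution to be finite.

For a compact polycylinder $K$, let $\mathcal B(K)$ be the Banach space of continuous functions on $K$ that are holomorphic in its interior. Douady's theorem on privileged neighborhoods \cite[\S7]{Dou} provides such a neighborhood $K\subset W$ of $0$ for which the complex $\big(\mathcal B(K)^{r_i},M_i(\cdot,s_0)\big)$ is exact in positive degrees and has closed complemented images. Let $N_i\subset\mathcal B(K)^{r_i}$ be a closed complement of the image of $M_{i+1}(\cdot,s_0)$. The maps
\[
N_{i+1}\oplus N_i\longrightarrow\mathcal B(K)^{r_i},\qquad (g,h)\longmapsto M_{i+1}(\cdot,s)g+h,
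\]
are isomorphisms for $s=s_0$. They are therefore isomorphisms, with uniformly bounded inverses, for $s$ near $s_0$.

Since $M_1M_2=0$, the case $i=1$ shows that $\mathcal B(K)^{r_1}$ and $N_1$ have the same image under $M(\cdot,s)$. The case $i=0$ shows that $M(\cdot,s)$ is uniformly bounded below on $N_1$. By Cartan's Theorem B, $f|_K$ lies in this image. We take for $W'$ the interior of $K$.
\end{proof}

\begin{remark}\label{rem:closure}
Let $s_j\to s_0$, and let $f_j$ be sections of the image sheaves of $M(\cdot,s_j)$ that converge uniformly on $W$ to $f$. By Lemma~\ref{lem:division} and Montel's theorem, the germ of $f$ at $0$ lies in the image of $M(\cdot,s_0)$.
\end{remark}

\section{The extension exponent}\label{sec:local}

In this section we prove part \ref{main:local} of Theorem~\ref{thm:main}. We also construct the polynomials that will later give the lower bounds.

\medskip

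Fix a standard chart $\C^N$. The closures of the varieties $Y_{x,\rho}$ define a morphism from $\C^N\times\C^*$ to the Hilbert scheme of $\Pro^N$. The closure of its graph is proper and birational over $\C^N\times\C$, and carries a flat family extending $(Y_{x,\rho})$.

We apply to this family the reduced fiber theorem of Bosch, L\"utkebohmert, and Raynaud \cite{BLR}, in the form given in \cite[Theorem~3.5.5]{Tem}. It states that a family of finite type over an integral variety, with geometrically reduced generic fiber, becomes flat with reduced geometric fibers after an alteration of the base and a finite modification of the total space that does not change the generic fiber. After resolving the singularities of the new base, we obtain:
\begin{itemize}
\item a smooth connected variety $S$ and a proper surjective morphism $(x,\rho)\colon S\to\C^N\times\C$;
\item a closed subscheme $\cY\subset\C^N\times S$, flat over $S$, whose fiber $Y_s$ is $Y_{x(s),\rho(s)}$ when $\rho(s)\neq0$;
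\item a finite surjective morphism $\nu\colon\cY^+\to\cY$, which is an isomorphism over the generic point of $S$, such that $\cY^+$ is flat over $S$ with reduced fibers.
\end{itemize}
The fibers of $\cY$ over $\{\rho=0\}$ are the limit schemes of $Y$ in the given chart. By flatness, $\cY^+$ is reduced and of pure dimension $d+\dim S$.

Let $R\subset R^+$ be the $\cO_S$-algebras of regular functions on $\cY$ and $\cY^+$. Let $Z$ be a prime divisor of $S$, with local equation $t_Z$, and let a subscript $Z$ on a module denote localization at its generic point. The $R_Z$-module $R_Z^+$ is finite and contained in $R_Z[1/t_Z]$. There is therefore a smallest integer $a_Z\geq0$ such that $t_Z^{a_Z}R_Z^+\subset R_Z$. If $a_Z>0$, we can find
\begin{equation}\label{eq:P}
e\in R_Z^+\quad\text{such that}\quad P=t_Z^{a_Z}e\in R_Z\smallsetminus t_ZR_Z.
\end{equation}
An equation of integral dependence for $e$ shows that $P$ is nilpotent modulo $t_Z$. By generic flatness, $P$ is then a nonzero nilpotent function on $Y_s$ for a general point $s$ of $Z$. In particular, $a_Z>0$ only if $Z$ is a component of $\{\rho=0\}$. Set
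\begin{equation}\label{eq:theta}
\theta'=\max_Z\frac{a_Z}{\ord_Z(\rho)},
\end{equation}
where the maximum runs over the components of $\{\rho=0\}$ and over the $N+1$ charts. We will show that $\theta=\theta'$.

Locally on $S$, put $\kappa=\prod_Zt_Z^{a_Z}$. A flat module over a normal Noetherian domain is the intersection of its localizations at the primes of height one. Hence, locally on $S$,
\begin{equation}\label{eq:conductor}
\kappa R^+\subset R\qquad\text{and}\qquad|\kappa|\geq c|\rho|^{\theta'}.
\end{equation}

\begin{proposition}\label{prop:upper}
The property $(\mathrm E_{\theta'})$ holds.
\end{proposition}

\begin{proof}
The closed unit polydiscs of the standard charts cover $\Pro^N$, and $S$ is proper over $\C^N\times\C$. By compactness, it suffices to fix $s_0\in S$ and prove the following. For $s$ near $s_0$ with $\rho(s)\neq0$, and $f$ holomorphic on the unit ball $\mathbb B$ of $\C^N$, there is a holomorphic function $F$ on a fixed neighborhood of $0$ which agrees with $f$ on $Y_s$ and is bounded by $C|\rho(s)|^{-\theta'}\sup_{Y_s\cap\mathbb B}|f|$. If $0\notin Y_{s_0}$ we take $F=0$, so assume that $0\in Y_{s_0}$.

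Choose a generic linear splitting $\C^N=\C^d\times\C^{N-d}$. There are neighborhoods $W=W_1\times W_2\subset\mathbb B$ of $0$ and $U$ of $s_0$ such that $\cY\cap(W\times U)$ is finite over $W_1\times U$, with a single point over $(0,s_0)$. Let $\cZ$ be its preimage in $\cY^+$, with fibers $\cZ_s$. The map $\pi\colon\cZ\to W_1\times U$ is a branched covering of a manifold, so it has a trace
\[
\Tr\colon\pi_*\cO_{\cZ}\to\cO_{W_1\times U},\qquad \Tr(g)(w,s)=\sum\nolimits_{z\in\pi^{-1}(w,s)}m_z\,g(z),
\]
where the local degrees $m_z$ are positive integers with constant sum.

After shrinking $W_1$ and $U$, let $e_1,\dots,e_l$ be bounded generators of $\pi_*\cO_{\cZ}$. Define
\[
T\colon\pi_*\cO_\cZ\to\cO^l_{W_1\times U},\qquad T(g)=\big(\Tr(ge_\alpha)\big)_\alpha.
\]
The image of $T$ is that of the matrix $M=\big(\Tr(e_\alpha e_\beta)\big)$.

The restriction $T_s\colon\pi_*\cO_{\cZ_s}\to\cO_{W_1}^l$ is injective for every $s\in U$. Indeed, the $e_\alpha$ span the space of functions on each finite set $\pi^{-1}(w,s)$. Thus $T_s(g)=0$ forces $g$ to vanish at every point, and $\cZ_s$ is reduced. By \cite[Theorem~22.5]{Mat}, the injectivity of $T_{s_0}$ implies that the cokernel of $T$, which is that of $M$, is flat over $S$ at $(0,s_0)$.

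Now let $g=f\circ\nu$ on $\cZ_s$. Then $T_s(g)$ is a section of the image sheaf of $M(\cdot,s)$, and it is bounded by $C\sup_{Y_s\cap\mathbb B}|f|$. Lemma~\ref{lem:division} gives holomorphic functions $h_\beta$ on a fixed neighborhood of $0\in\C^d$, with a bound of the same form, such that $T_s(g)=T_s(\sum h_\beta e_\beta)$. Hence $g=\sum h_\beta e_\beta$.

By \eqref{eq:conductor}, each $\kappa e_\beta$ is induced by a holomorphic function $G_\beta$ defined near $(0,s_0)$ in $\C^N\times S$. Since $\nu$ is surjective, the function $F=\kappa(s)^{-1}\sum h_\beta\,G_\beta(\cdot,s)$ agrees with $f$ on $Y_s$ in a fixed neighborhood of $0$. The inequality in \eqref{eq:conductor} gives the required bound.
\end{proof}

The next proposition shows that this estimate is attained at every scale, by polynomials which are small on the whole of the rescaled variety.

\begin{proposition}\label{prop:lower}
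There exist a standard chart, an integer $D$, and, for every small $\rho>0$, a point $x_\rho\in Y\cap\C^N$ and a polynomial $P_\rho$ of degree at most $D$, such that $x_\rho$ converges in $\C^N$ as $\rho\to0$ and:
\begin{enumerate}
\item\label{lower:small} $|P_\rho(z)|\leq C\rho^{\theta'}(1+|z|)^D$ for all $z\in Y_{x_\rho,\rho}$;
\item\label{lower:large} for every $\varepsilon>0$ there is $c>0$ such that, for $\rho$ small, every holomorphic function $F$ on $\{|z|<\varepsilon\}$ that agrees with $P_\rho$ on $Y_{x_\rho,\rho}$ satisfies $\sup|F|\geq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\theta'=0$, take $P_\rho=1$ and $x_\rho$ constant. Otherwise, let $Z$ realize the maximum in \eqref{eq:theta}, set $b=\ord_Z(\rho)$, and take $e$ and $P$ as in \eqref{eq:P}. Near a general point $s_0$ of $Z$, represent $P$ by a polynomial $P(z,s)$ in $z$ with coefficients regular in $s$. There is a point $z_0\in Y_{s_0}$ at which the germ of $P(\cdot,s_0)$ does not lie in the ideal of $Y_{s_0}$.

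Choose a holomorphic disc $\tau\mapsto s(\tau)$ transverse to $Z$ at $s_0$, parametrized so that $\rho(s(\tau))=\tau^b$. Flat morphisms are open, so there are points $z_\tau\in Y_{s(\tau)}$ that tend to $z_0$. For $\tau>0$ and $\rho=\tau^b$, set
\[
x_\rho=x(s(\tau))+\rho z_\tau,\qquad P_\rho(z)=P\big(z+z_\tau,s(\tau)\big).
\]

Since $e$ is integral over $R$, we have $|e|\leq C(1+|z|)^D$ on $Y_{s(\tau)}$ for some $D$. Moreover $|t_Z(s(\tau))|^{a_Z}\leq C\rho^{\theta'}$. This proves \ref{lower:small}.

If \ref{lower:large} failed, then along a sequence $\tau_j\to0$ we could write $P(\cdot,s_0)$, near $z_0$, as a uniform limit of functions vanishing on the reduced fibers $Y_{s(\tau_j)}$. This contradicts Remark~\ref{rem:closure}, applied to a row of generators of the ideal of $\cY$.
\end{proof}

Proposition~\ref{prop:lower} shows that $(\mathrm E_a)$ fails for $a<\theta'$. Together with Proposition~\ref{prop:upper}, this gives $\theta=\theta'$ and proves part \ref{main:local} of Theorem~\ref{thm:main}.

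\begin{remark}\label{rem:reduced}
If $\theta=0$, then $R=R^+$ by \eqref{eq:conductor}, so all limit schemes are reduced. If $\theta>0$, the limit scheme $Y_{s_0}$ in the last proof is not reduced.
\end{remark}

\section{Resolutions adapted to a scale}\label{sec:resolution}

We now construct a resolution of $\cO_Y$ together with metrics that make it uniformly exact on the balls of radius $\rho$, while keeping the curvature of order $\rho^{-2}$.

\begin{proposition}\label{prop:resolution}
There exist a resolution by holomorphic vector bundles
\[
0\to E_n\xrightarrow{\varphi_n}\cdots\to E_1\xrightarrow{\varphi_1}E_0=\cO_X\to\cO_Y\to0,
\]
constants $\varepsilon_0,C>0$, and for each small $\rho>0$ smooth Hermitian metrics $|\cdot|_\rho$ on the $E_i$, the one on $E_0$ being trivial, such that the following holds for all $x\in X$.
\begin{enumerate}
\item\label{res:frames} On $B(x,\varepsilon_0\rho)$ the $E_i$ have holomorphic frames in which the matrices of the metrics, their inverses, and the matrices of the $\varphi_i$ are bounded by $C$. The curvature of $(E_i,|\cdot|_\rho)$ is bounded by $C\rho^{-2}$.
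\item\label{res:lift} For every $\varepsilon\in(0,\varepsilon_0]$ there are $\varepsilon',C'>0$, independent of $x$ and $\rho$, such that every section $f$ of the image sheaf of $\varphi_i$ over $B(x,\varepsilon\rho)$ can be written on $B(x,\varepsilon'\rho)$ as $\varphi_i(g)$, with $\sup|g|_\rho\leq C'\sup|f|_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=\GL_{N+1}(\C)$, and let $H$ be the reduced closure of the $G$-orbit of the pair $(X,Y)$ in the product of two Hilbert schemes of $\Pro^N$. It is a projective variety, carrying $G$-equivariant flat families $\cY_H\subset\cX\subset\Pro^N\times H$. Let $p\colon\cX\to H$ be the projection, and let $\cX^\circ$ be the open set where $p$ is smooth of relative dimension $n$.

Set $\cE_0=\cO_\cX$ and let $\cK_0$ be the ideal of $\cY_H$. Inductively, for $D_i$ large, set
\[
\cE_{i+1}=p^*p_*\big(\cK_i(D_i)\big)(-D_i),\qquad\cK_{i+1}=\ker(\cE_{i+1}\to\cK_i).
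\]
Each $\cK_i$ is flat over $H$, and each $\cE_{i+1}$ is a $G$-equivariant vector bundle that surjects onto $\cK_i$. On $\cX^\circ$, the sheaf $\cK_{n-1}$ is locally free along the fibers, hence locally free, and we take it in place of $\cE_n$. This gives a finite equivariant resolution $\cE_\bullet$ of $\cO_{\cY_H}$ on $\cX^\circ$, whose differentials have cokernels flat over $H$. Let $E_\bullet$ be its restriction to the fiber $X$ over the point $(X,Y)$ of $H$. Fix smooth Hermitian metrics on the $\cE_i$, trivial on $\cE_0$.

For $x\in\Pro^N$, let $\Pi_x$ be the orthogonal projection of $\C^{N+1}$ onto the line $x$, and put
\[
g_{x,\rho}=\Pi_x+\rho^{-1}(1-\Pi_x)\in G.
\]
In the affine chart centered at $x$ this is the dilation of ratio $\rho^{-1}$. For $x\in X$ and $e\in E_{i,x}$, we define
\[
|e|_\rho=|g_{x,\rho}\cdot e|.
\]
The right-hand side is computed in the fiber of $\cE_i$ at $\xi(x,\rho)=\big(x,g_{x,\rho}(X,Y)\big)\in\cX^\circ$.

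We claim that the closure $\Xi$ of $\{\xi(x,\rho):x\in X,\ 0<\rho\leq1\}$ in the compact space $\cX$ is contained in $\cX^\circ$. Let $x_j\to x$ and $\rho_j\to0$, and let $X_\infty$ be a limit of $g_{x_j,\rho_j}X$. Take $N-n$ polynomials that vanish on $X$ and have independent differentials at $x$. After dilation and division by $\rho_j$, they converge in the chart centered at $x$ to equations of the tangent space $T_xX$. Thus, in this chart, $X_\infty$ is a subscheme of $T_xX$. It also contains every point of $T_xX$, so it equals $T_xX$ and is smooth at $x$. This proves the claim.

Near each point of $\Xi$, the map $p$ is the projection of a product of a ball of $\C^n$ with an open subset of $H$, and the $\cE_i$ are trivial. Cover $\Xi$ by finitely many relatively compact subsets of such neighborhoods. For $\varepsilon_0$ small, $g_{x,\rho}$ sends $B(x,\varepsilon_0\rho)$ into a fiber of one of them, and multiplies distances by a factor comparable to $\rho^{-1}$. Pulling back gives coordinates and frames on $B(x,\varepsilon_0\rho)$, in which the $\varphi_i$ are bounded.

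Let $(e_a)$ be one of the chosen frames of $\cE_i$. At a point $y\in B(x,\varepsilon_0\rho)$, the matrix of $|\cdot|_\rho$ in the pulled-back frame is $\langle\gamma e_a,\gamma e_b\rangle$. Here the $e_a$ are evaluated at the image of $y$, and
\[
\gamma=g_{y,\rho}\,g_{x,\rho}^{-1}=\Pi_y\Pi_x+\rho\,\Pi_y(1-\Pi_x)+\frac{\Pi_x-\Pi_y}{\rho}\,\Pi_x+(1-\Pi_y)(1-\Pi_x).
\]
As a function of $x$, $\rho$, and the rescaled point $g_{x,\rho}(y)$, this element of $G$ extends smoothly to $\rho=0$, where it is a translation. So $\gamma$ stays in a compact subset of $G$, and its derivatives in the rescaled coordinates are bounded. The matrix of the metric, its inverse, and its derivatives of order at most two in these coordinates are therefore bounded. This proves \ref{res:frames}.

For \ref{res:lift}, apply Lemma~\ref{lem:division} to the differentials of $\cE_\bullet$ at each point of $\Xi$, with $W$ small compared with $\varepsilon$. This gives the statement for all $(x,\rho)$ such that $\xi(x,\rho)$ is close to that point. We conclude by the compactness of $\Xi$.
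\end{proof}

\section{End of the proof of Theorem~\ref{thm:main}}\label{sec:global}

We begin with the upper bounds. Set $\rho=A/\sqrt k$, where $A$ is a constant chosen below. Until further notice, lengths and volumes are measured with the rescaled K\"ahler form $\rho^{-2}\omega$.

For $y\in X$, consider the smooth function
\[
w_y(x)=\big(1+\rho^{-2}\|\Pi_x-\Pi_y\|^2\big)^{-n-1},
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. We have $w_y\geq c$ on $B(y,1)$ and $\int_Xw_y\leq C$. Moreover, $w=w_y$ satisfies
\begin{equation}\label{eq:weight}
|\nabla w|+|\nabla^2w|\leq C_0\,w
\end{equation}
with $C_0$ independent of $y$ and $\rho$. We call \emph{weight} any smooth positive function satisfying \eqref{eq:weight}. The constant $1$ is a weight, and so is $\int w_y\,d\mu(y)$ for every probability measure $\mu$ on $X$.

The curvature of $L^k$ is $A^2$ times the rescaled K\"ahler form. The curvatures of $(E_i,|\cdot|_\rho)$ and of the canonical bundle $K_X$ are uniformly bounded, and so is $\partial\dbar\log w$ for every weight $w$. We can therefore fix $A$ so that $E_i\otimes L^k\otimes K_X^{-1}$, with its metric multiplied by $w$, has curvature at least $1$ in the sense of Nakano. The $L^2$ estimate for $\dbar$ \cite[Chapter~VIII, Theorem~6.1]{Dem} then states that every $\dbar$-closed $L^2$ form $f$ of type $(0,j)$, $j\geq1$, with values in $E_i\otimes L^k$, can be written as
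\begin{equation}\label{eq:dbar}
f=\dbar u\qquad\text{with}\qquad\int_X|u|^2w\leq\int_X|f|^2w.
\end{equation}
On each ball of bounded radius, $w$ is comparable to a constant, and $L^k$ has a holomorphic frame whose norm lies between two positive constants independent of $k$.

Let $\eta>0$ be small, let $\{x_\alpha\}$ be a maximal $\eta$-separated subset of $X$, and let $\{\chi_\alpha\}$ be a partition of unity with $\chi_\alpha$ supported in $B(x_\alpha,2\eta)$ and $|\nabla\chi_\alpha|\leq C/\eta$. A \emph{$q$-cochain of radius $r$} is a family $f=(f_I)$, indexed by the tuples $I=(\alpha_0,\dots,\alpha_q)$ whose points are at mutual distance at most $r$, where $f_I$ is defined on $B(x_{\alpha_0},r)$. We set
\[
\|f\|^2=\sum\nolimits_I\int|f_I|^2w.
\]
The \v Cech coboundary $\delta f$ is a cochain of radius $r/2$.

In what follows, identities and estimates between cochains are understood after shrinking the radius. This happens a bounded number of times, and the successive radii do not depend on $\eta$, $k$, or $w$. We fix $\eta$ much smaller than all of them. The constants may depend on $\eta$, but not on $k$ or $w$.

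\begin{lemma}\label{lem:cech}
Let $q\geq1$.
\begin{enumerate}
\item\label{cech:bundle} Every $q$-cocycle $f$ of $\dbar$-closed $L^2$ forms of type $(0,j)$ with values in $E_i\otimes L^k$ is the coboundary of a cochain $b$ of $\dbar$-closed forms with $\|b\|\leq C\|f\|$.
\item\label{cech:ideal} Let $J_i\subset E_i$ be the image sheaf of $\varphi_{i+1}$, with $J_n=0$. Every $q$-cocycle $f$ of sections of $J_i\otimes L^k$ is the coboundary of a cochain $b$ of sections of $J_i\otimes L^k$ with $\|b\|\leq C\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the scheme of \cite[\S7.6]{Hor}. We prove \ref{cech:bundle} by induction on $q$, for all $j$ at once. Set $b'_I=\sum_\alpha\chi_\alpha f_{\alpha I}$. Then $\delta b'=f$, the $(q-1)$-cochain $\dbar b'$ is a cocycle, and $\|b'\|+\|\dbar b'\|\leq C\|f\|$.

If $q=1$, the forms $\dbar b'_\alpha$ glue to a global closed form. We write it as $\dbar u$ by \eqref{eq:dbar} and take $b_\alpha=b'_\alpha-u$. If $q>1$, the induction hypothesis gives $\dbar b'=\delta b''$, with $\dbar b''=0$ and $\|b''\|\leq C\|f\|$. Solving the $\dbar$-equation on coordinate balls, in the frames of Proposition~\ref{prop:resolution}.\ref{res:frames}, we get $b''=\dbar u$ for a $(q-2)$-cochain $u$ with $\|u\|\leq C\|f\|$. We take $b=b'-\delta u$.

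We prove \ref{cech:ideal} by descending induction on $i$, for all $q$ at once. The case $i=n$ is trivial. By Proposition~\ref{prop:resolution}.\ref{res:lift} and the mean value inequality, $f=\varphi_{i+1}(g)$ for a holomorphic cochain $g$ with $\|g\|\leq C\|f\|$. The $(q+1)$-cocycle $\delta g$ takes values in $J_{i+1}\otimes L^k$. By induction it equals $\delta g'$, where $g'$ takes values in the same sheaf and $\|g'\|\leq C\|f\|$. By \ref{cech:bundle}, we have $g-g'=\delta h$ with $h$ holomorphic and $\|h\|\leq C\|f\|$. We take $b=\varphi_{i+1}(h)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $s\in H^0(Y,L^k)$. By $(\mathrm E_\theta)$ there is a fixed $r>0$ such that $s$ extends to a section $s_\alpha$ of $L^k$ on each ball $B(x_\alpha,r)$, with
\[
\sup|s_\alpha|\leq C\rho^{-\theta}\sup\nolimits_{Y\cap B(x_\alpha,2)}|s|.
\]
If the ball does not meet $Y$, we take $s_\alpha=0$. The cocycle $(s_\beta-s_\alpha)$ takes values in $J_0\otimes L^k$, because $J_0$ is the ideal of $Y$. Write it as $\delta b$ using Lemma~\ref{lem:cech}.\ref{cech:ideal}. The sections $s_\alpha-b_\alpha$ then glue to an extension $\tilde s\in H^0(X,L^k)$ of $s$, which depends on the weight and satisfies
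\begin{equation}\label{eq:weighted}
\int_X|\tilde s|^2w\leq C\rho^{-2\theta}\sum\nolimits_\alpha w(x_\alpha)\sup\nolimits_{Y\cap B(x_\alpha,2)}|s|^2.
\end{equation}

Take first $w=1$. On an analytic set of pure dimension $d$ in a Euclidean ball, nonnegative plurisubharmonic functions satisfy the mean value inequality with a constant depending only on $d$ and on the radius; this follows from the Lelong--Jensen formula \cite[Chapter~III]{Dem}. Hence the sum in \eqref{eq:weighted} is at most $C\int_Y|s|^2$. Returning to the metric $\omega$ multiplies volumes by $\rho^{2n}$ on $X$ and by $\rho^{2d}$ on $Y$. We obtain $\Lambda_k^{(2)}\leq C\rho^{n-d-\theta}$.

For the uniform norm, consider the function
\[
\Phi(\tilde s,\mu)=\int_X\Big(\int_X|\tilde s|^2w_y\Big)\,d\mu(y).
\]
It is convex and continuous in $\tilde s$, which ranges over the finite-dimensional affine space of extensions of $s$. It is affine and weakly continuous in $\mu$, which ranges over the compact convex set of probability measures on $X$. Applying \eqref{eq:weighted} to the weight $\int w_y\,d\mu(y)$ gives
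\[
\inf\nolimits_{\tilde s}\Phi(\tilde s,\mu)\leq C\rho^{-2\theta}\|s\|^2_{L^\infty(Y)}
\]
for every $\mu$. By the minimax theorem \cite{Sion}, a single extension $\tilde s$ satisfies such a bound for all $\mu$. Taking Dirac masses and using the mean value inequality on the balls $B(y,1)$, we get $\|\tilde s\|_{L^\infty(X)}\leq C\rho^{-\theta}\|s\|_{L^\infty(Y)}$.
\end{proof}

From now on we use the metric $\omega$ again.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\rho=k^{-1/2}$, and take $x=x_\rho$, $P_\rho$, and $D$ as in Proposition~\ref{prop:lower}. The polynomial $P_\rho\big((z-x)/\rho\big)$ defines a section $Q$ of $\cO(D)$. By part \ref{lower:small} of that proposition, its Fubini--Study norm satisfies
\[
|Q(y)|\leq C\rho^\theta\big(1+d_{\out}(x,y)/\rho\big)^D
\]
on $Y\cap\C^N$, and by density on all of $Y$.

The diagonal asymptotics and the exponential decay of the Bergman kernel \cite{MM} provide a section $\sigma\in H^0\big(X,L^k\otimes\cO(-D)\big)$ such that
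\[
|\sigma(x)|=1\qquad\text{and}\qquad|\sigma(y)|\leq Ce^{-c\,d_{\out}(x,y)/\rho}\quad\text{for all }y\in X.
\]
Set $s=(Q\sigma)|_Y$. Since $Y\cap B(x,r)$ has volume at most $Cr^{2d}$, we have
\[
\|s\|_{L^\infty(Y)}\leq C\rho^\theta\qquad\text{and}\qquad\|s\|_{L^2(Y)}\leq C\rho^{\theta+d}.
\]

Let $\tilde s$ be any extension of $s$. By the Cauchy estimates, $|\sigma|\geq1/2$ on $B(x,c\rho)$. On this ball $\tilde s/\sigma$, read in the affine trivialization of $\cO(D)$, is a holomorphic function equal to $P_\rho\big((z-x)/\rho\big)$ on $Y$. Compose it with a fixed holomorphic retraction onto $X$ of a neighborhood of $\lim x_\rho$ in $\C^N$, and rescale. Part \ref{lower:large} of Proposition~\ref{prop:lower} then gives $\sup_{B(x,\rho)}|\tilde s|\geq c$. Therefore $\|\tilde s\|_{L^\infty(X)}\geq c$, and $\|\tilde s\|_{L^2(X)}\geq c\rho^n$ by the mean value inequality. This completes the proof of Theorem~\ref{thm:main}.
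\end{proof}

\section{Inner metrics and plane curves}\label{sec:LNE}

This section is devoted to Theorem~\ref{thm:main2}. Part \ref{main2:reduced} follows from Theorem~\ref{thm:main} and Remark~\ref{rem:reduced}.

\begin{proof}[Proof of part \ref{main2:holder}]
We work with Euclidean balls in a standard chart. Let $x,y\in Y$ with $|x-y|<\varepsilon\rho/2$, and suppose that they lie in different connected components of $Y\cap B(x,\rho)$. Consider the function on $Y\cap B(x,\rho)$ that equals $1$ on the component of $x$ and $0$ elsewhere. It extends holomorphically to the ball by Cartan's Theorem B. Then $(\mathrm E_\theta)$ and the Cauchy estimates give $1\leq C\rho^{-\theta-1}|x-y|$.

It follows that $x$ and $y$ lie in the same component when $\rho=C'|x-y|^{1/(1+\theta)}$ with $C'$ large. The connected components of the intersection of a ball of radius $\rho$ with a real algebraic set have geodesic diameter at most $C\rho$, where $C$ depends only on the degree and on the ambient dimension \cite{DK}. Hence $d_{\inn}(x,y)\leq C\rho$.
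\end{proof}

For the next part we compare the inner and outer distances between two sheets of a generic projection. This is a known way to obstruct normal embedding, used for instance in \cite{FS} and \cite{BFP}.

\begin{proof}[Proof of part \ref{main2:LNE}]
If $\theta=0$, then $Y$ is LNE by part \ref{main2:holder}. Assume that $\theta>0$, and consider the disc $s(\tau)$ from the proof of Proposition~\ref{prop:lower}. Write $x(\tau)=x(s(\tau))$. This point is within $O(|\tau|^b)$ of $X$. Therefore, if the $F_i$ are local equations of $X$ with independent differentials, the functions $\tau^{-b}F_i\big(x(\tau)+\tau^bz\big)$ are holomorphic in $(z,\tau)$. They define a smooth family whose special fiber is an affine $n$-plane.

The restriction of $\cY$ to the disc is a reduced hypersurface of this smooth family, so $Y_{s_0}$ is a divisor in that plane. Since $Y_{s_0}$ is not reduced, it has a component of multiplicity $m\geq2$.

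Near a general point of this component, a generic linear projection to $\C^d$ exhibits the family as a branched covering of degree $m$ of the product of a ball with the disc. Its fibers over $\tau=0$ are single points. The components of the branch locus other than $\{\tau=0\}$ meet $\{\tau=0\}$ in a proper analytic subset. Hence there is a fixed ball of $\C^d$, of radius $r>0$, over which the covering consists of $m$ disjoint sheets for all small $\tau\neq0$.

Take two points of $Y_{s(\tau)}$ over the center of this ball, on different sheets. Their Euclidean distance tends to $0$ with $\tau$. Any path joining them in $Y_{s(\tau)}$ projects to a path that leaves the ball, and so has length at least $r$. The ratio of the two distances is invariant under dilations, so $Y$ is not LNE.
\end{proof}

\begin{proof}[Proof of part \ref{main2:curves}]
The property $(\mathrm E_a)$ is local and holds with $a=0$ near smooth points, so we may work near one singular point. We use bidiscs in place of balls. Let $\psi=\prod_i\big(v-v_i(u)\big)$ be the equation of $Y$, and set
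\[
q_{ij}=\ord_u(v_i-v_j)\geq1,\qquad a=\max\nolimits_i\sum\nolimits_{j\neq i}(q_{ij}-1).
\]
After rescaling $v$, we may assume that $|v_i(u)|\leq|u|$ and $|v_i'(u)|\leq1$.

We first prove $(\mathrm E_a)$. Let $f$ be holomorphic on the bidisc of radius $\rho$ centered at $(u_0,v_0)\in Y$, with $|f|\leq1$ on $Y$. For a set $I$ of indices, consider the Lagrange interpolant
\[
F_I(u,v)=\sum_{i\in I}f\big(u,v_i(u)\big)\prod_{j\in I\smallsetminus\{i\}}\frac{v-v_j(u)}{v_i(u)-v_j(u)}.
\]

If $|u_0|\leq\rho/8$, take $I=\{1,\dots,m\}$. Then $F_I$ is the remainder of the Weierstrass division of $f$ by $\psi$, and it is holomorphic for $|u|\leq\rho/4$. It is bounded by $C\rho^{-a}$ for $|u|=\rho/4$ and $|v|\leq\rho$. By the maximum principle, the same bound holds on the bidisc of radius $\rho/8$ centered at $(u_0,v_0)$.

If $|u_0|>\rho/8$, the $v_i$ are single-valued on $\{|u-u_0|<\rho/16\}$, and $|v_i-v_j|\geq c\rho^{q_{ij}}$ there. Let $I$ consist of the indices whose graphs meet the bidisc of radius $\rho/16$ centered at $(u_0,v_0)$. These graphs stay in the domain of $f$, and again $|F_I|\leq C\rho^{-a}$ on the smaller bidisc. This proves that $\theta\leq a$.

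Conversely, let $i$ realize the maximum defining $a$. Parametrize the corresponding branch by $t$, with $u=t^e$. The order in $t$ of $\partial_v\psi$ on this branch is $l_0=e\sum_{j\neq i}q_{ij}$. For $l$ large and congruent to $l_0$ modulo $e$, let $f$ be equal to $t^l$ on this branch and to $0$ on the others. It lies in the conductor, so it is holomorphic on $Y$. On the part of $Y$ in the bidisc of radius $\rho$ centered at the origin, we have $|f|\leq\rho^{l/e}$.

Let $F$ be an extension of $f$ to the bidisc of radius $\varepsilon\rho$. For $|u|=\varepsilon\rho/4$, the residue theorem gives
\[
\frac1{2\pi\sqrt{-1}}\int_{|v|=\varepsilon\rho/2}\frac{F}{\psi}\,dv=\sum_j\frac{f}{\partial_v\psi}\big(u,v_j(u)\big)=\lambda\,u^{(l-l_0)/e}\big(1+o(1)\big),
\]
with $\lambda\neq0$. The left-hand side is at most $C\rho^{1-m}\sup|F|$ in modulus. Thus $\sup|F|\geq c\rho^{-a}\rho^{l/e}$, which shows that $\theta\geq a$.
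\end{proof}

\begin{remark}
For an irreducible plane curve germ with multiplicity $m$ and Milnor number $\mu$, the intersection number of $\psi$ and $\partial_v\psi$ is $\mu+m-1$. The contribution of such a germ to $\theta$ is therefore $\big(\mu-(m-1)^2\big)/m$. In particular $\theta$ is unbounded, already among curves in $\Pro^2$.
\end{remark}

\appendix

\section{A normally embedded curve with positive exponent}\label{app}

The following example shows that part \ref{main2:LNE} of Theorem~\ref{thm:main2} is specific to hypersurfaces.

\begin{proposition}
Let $Y\subset\Pro^3$ be the closure of the union of the three lines $t\mapsto(t,jt,0)$, $j=0,1,2$, and of the conic $t\mapsto(t,3t,t^2)$. Then $Y$ is LNE and $\theta(Y)\geq1$.
\end{proposition}

\begin{proof}
The only singular point of $Y$ is the origin. There $Y$ has four smooth branches with distinct tangent lines, so it is LNE.

Let $h$ be a holomorphic germ that vanishes on $Y$. Its restriction to the plane $\{z_3=0\}$ vanishes on three lines, and so has order at least three. The coefficient of $t^2$ in $h(t,3t,t^2)$ is then $\partial h/\partial z_3(0)$, which must be zero. Thus every function $F$ that agrees with $z_3$ on $Y\cap B(0,\varepsilon\rho)$ satisfies $\partial F/\partial z_3(0)=1$, and therefore $\sup|F|\geq c\rho$. Since $|z_3|\leq C\rho^2$ on $Y\cap B(0,\rho)$, the property $(\mathrm E_a)$ fails for $a<1$.
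\end{proof}

\end{document}
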